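# The diffusion limit of the Vlasov–Poisson–Fokker–Planck system for large data: sharp rates, uniformly in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the diffusion limit of the repulsive Vlasov–Poisson–Fokker–Planck system with error $O(\epsilon e^{-\lambda t})$ outside an explicit initial layer. The data may be ill-prepared and of arbitrary size. The result holds on $\mathbb R^d$ and $\mathbb T^d$, in every dimension, with a non-constant background charge, and for every $\lambda$ below the spectral gap of the limit equation. Versions hold for data with no derivatives and one velocity moment. We also expand the density up to an error of order $\epsilon^2$, globally in time, and prove that the first-order rates are sharp.

## 1. Introduction

Let $\Omega=\mathbb R^d$ or $\mathbb T^d$, $d\ge1$. Write
$$M(v)=(2\pi)^{-d/2}e^{-|v|^2/2},\qquad LF=\nabla_v\cdot(\nabla_vF+vF),\qquad \langle F\rangle=\int_{\mathbb R^d}F\,dv .$$
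We study the Vlasov–Poisson–Fokker–Planck system with background charge $b(x)$,
$$\partial_tF^\epsilon+\frac1\epsilon v\cdot\nabla_xF^\epsilon+\frac1\epsilon\nabla\Phi^\epsilon\cdot\nabla_vF^\epsilon=\frac1{\epsilon^2}LF^\epsilon,\qquad \Delta\Phi^\epsilon=\langle F^\epsilon\rangle-b,\qquad F^\epsilon(0)=F_0. \tag{1}$$
Its formal limit is the drift-diffusion-Poisson system
$$\partial_t\rho=\Delta\rho-\nabla\cdot(\rho\nabla\Phi),\qquad \Delta\Phi=\rho-b,\qquad\rho(0)=\langle F_0\rangle. \tag{2}$$
A Debye length in the Poisson equation can be absorbed into the sizes of $F_0$ and $b$.

### 1.1 Previous results

Convergence without a rate, locally in time, is due to Poupaud–Soler [15], Goudon [12] and El Ghani–Masmoudi [9]. The strongest quantitative or global results known to us are the following.

* **Zhong [16]** treats $\Omega=\mathbb R^3$, $b=1$. He assumes that $(F_0-M)/\sqrt M$ is small in $H^4_xL^2_v$, that its $v$-gradient and its product with $|v|$ are small in $H^3_xL^2_v$, and that $\langle F_0\rangle-1$ is small in $L^1$. He bounds the error in $H^2_xL^2_v$ by $C(\epsilon e^{-t/2}+e^{-ct/\epsilon^2})$. Fang–Qi [10] prove pointwise convergence on $\mathbb T^3$, also for small smooth data.
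* **Herda–Rodrigues [13]** prove uniform-in-time convergence on $\mathbb T^2$, provided the Debye length is large compared with the data. Addala–Dolbeault–Li–Tayeb [1] prove $\epsilon$-uniform decay for the linearized confined system, and nonlinear decay when $d=1$.
* **Blaustein [4]** treats large data in a Gaussian-weighted $L^p$ space, $p>d$, with fractional regularity in $x$. He obtains the rate $\epsilon^{(p-d)/(p-1)}$ in $L^2(0,T;L^2(M^{-1}dx\,dv))$. The constant grows with $T$, and $T\lesssim|\log\epsilon|$.
* **Choi–Jung [7]** treat well-prepared data on bounded time intervals. They obtain the rate $\epsilon$ in $L^1$, and the rate $\epsilon^2$ for the density in a negative Sobolev space.

Thus the known uniform-in-time error estimates require small data or weak coupling. We remove this restriction.

### 1.2 Setting

Fix $2\le p<\infty$ and an integer $k\ge0$ with
$$(k+1)p>d .$$
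Let $b\in W^{k,\infty}(\Omega)$. Assume $\inf b>0$ if $\Omega=\mathbb R^d$, and $\int b>0$ if $\Omega=\mathbb T^d$.

The equation $\Delta\Phi_*=e^{\Phi_*}-b$ has a bounded solution, by monotone iteration between a subsolution and a supersolution. On $\mathbb R^d$ use $\log\inf b$ and $\log\sup b$. On $\mathbb T^d$ use $\Delta^{-1}(\bar b-b)\mp C$, where $\bar b$ is the mean of $b$. Interior elliptic estimates give $\Phi_*\in W^{k+1,\infty}$. Put $\rho_*=e^{\Phi_*}$ and $E_*=\nabla\Phi_*$. Then $\rho_*M$ is a steady state of (1).

Let $\mathcal E=\nabla\Delta^{-1}$ and $\|u\|_{\dot H^{-1}}=\|\mathcal Eu\|_2$. On the torus, elements of $\dot H^{-1}$ have mean zero. The velocity space $V$ is either

* $V=L^1((1+|v|)^m dv)$ with $m\ge1$, and then $V^+=L^1((1+|v|)^{m+1}dv)$; or
* $V=L^q(M^{1-q}dv)$ with $1<q<\infty$, and then $V^+=V$.

In both cases $V\subset L^1((1+|v|)dv)$. Write $V(X)$ for the Bochner space with norm $\big\|\,\|f(\cdot,v)\|_X\big\|_V$, and set
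$$X_j=W^{j,2}\cap W^{j,p}(\Omega),\qquad Y_j=X_j\cap\dot H^{-1},\qquad \|f\|_{Z_j}=\|f\|_{V(X_j)}+\|\langle f\rangle\|_{\dot H^{-1}} .$$
We drop the index when $j=k$. The $Z$ norm controls the field $\mathcal E\langle f\rangle$ in $X_{k+1}\subset L^\infty$.

Put $f^\epsilon=F^\epsilon-\rho_*M$, $n^\epsilon=\langle f^\epsilon\rangle$ and $n=\rho-\rho_*$, with initial values $f_0$ and $n_0=\langle f_0\rangle$. Define
$$G(f)=E_*f+(\rho_*M+f)\,\mathcal E\langle f\rangle,\qquad g(n)=E_*n+(\rho_*+n)\,\mathcal En. \tag{3}$$
Then $\langle G(f)\rangle=g(\langle f\rangle)$ and $G(nM)=g(n)M$.

Let $S_\epsilon(t)$ be the semigroup generated by $\epsilon^{-2}L-\epsilon^{-1}v\cdot\nabla_x$, and let $K_\epsilon(t)=\epsilon^{-1}S_\epsilon(t)\nabla_v\cdot$. By a solution of (1) we mean a continuous $Z$-valued solution of
$$f^\epsilon(t)=S_\epsilon(t)f_0-\int_0^tK_\epsilon(t-s)G(f^\epsilon(s))\,ds. \tag{4}$$
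It solves (1) in the sense of distributions.

Set also $S_0(t)f=Me^{t\Delta}\langle f\rangle$ and $K_0(t)=S_0(t)\nabla_x\cdot$. For $\epsilon=0$, the solution of (4) is $nM$, and (4) is the Duhamel form of (2), that is, of $\partial_tn=\Delta n-\nabla\cdot g(n)$.

Finally, let $\mathcal H=L^2\cap\dot H^{-1}$ and
$$\|u\|_{\mathcal H}^2=\int\frac{u^2}{\rho_*}+|\mathcal Eu|^2,\qquad \mathcal D(u)=\int\rho_*\Big|\nabla\frac u{\rho_*}-\mathcal Eu\Big|^2,\qquad \lambda_*=\inf_{0\ne u\in H^1\cap\mathcal H}\frac{\mathcal D(u)}{\|u\|^2_{\mathcal H}}. \tag{5}$$
Bound the weight in $\mathcal D$ from below, expand the square and use $\nabla\cdot\mathcal Eu=u$. This gives $\lambda_*\ge\inf\rho_*>0$. For $\Omega=\mathbb R^d$ and $b=1$, Plancherel's theorem gives $\lambda_*=1$.

### 1.3 Results

**Theorem 1.** Let $R>0$ be arbitrary and let $0<\lambda<\lambda_*$. There are $\epsilon_0,C>0$, depending only on $R$, $\lambda$ and the setting, with the following property. Suppose
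$$\|f_0\|_Z\le R,\qquad\langle F_0\rangle\ge0,\qquad0<\epsilon\le\epsilon_0 .$$
Then (1) and (2) have unique global solutions, and for all $t>0$:

**(a)** $\|f^\epsilon(t)\|_Z\le Ce^{-\lambda t}\|f_0\|_Z$.

**(b)** $\|F^\epsilon(t)-\rho(t)M\|_Z\le C\epsilon\,t^{-1/2}e^{-\lambda t}\|f_0\|_Z$.

**(c)** $\displaystyle\Big(\int_0^\infty e^{2\lambda s}\|F^\epsilon(s)-\rho(s) M\|_{V(H^k)}^2ds\Big)^{1/2}\le C\epsilon\|f_0\|_Z$.

**(d)** Let $\ell^\epsilon(t)=e^{tL/\epsilon^2}(f_0-n_0M)$. Then $\|\ell^\epsilon(t)\|_Z\le Ce^{-t/\epsilon^2}\|f_0-n_0M\|_Z$. If also $f_0\in V^+(X_{k+1})$, then
$$\|F^\epsilon(t)-\rho(t)M-\ell^\epsilon(t)\|_Z\le C\epsilon\,e^{-\lambda t}\big(\|f_0\|_Z+\|f_0\|_{V^+(X_{k+1})}\big).$$

**Theorem 2 (second order).** Let $V=L^1((1+|v|)^2dv)$, which contains all the Gaussian spaces above, and let $b\in W^{k+2,\infty}$. Let $\|f_0\|_{Z_{k+1}}\le R$, $\langle F_0\rangle\ge0$ and $0<\lambda<\lambda_*$. Let $n_1$ solve the linearization of (2),
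$$\partial_tn_1=\Delta n_1-\nabla\cdot(n_1\nabla\Phi+\rho\,\mathcal En_1),\qquad n_1(0)=-\nabla\cdot\langle vF_0\rangle .$$
Then, for $\epsilon\le\epsilon_0(R,\lambda)$ and all $t>0$,
$$\|\langle F^\epsilon(t)\rangle-\rho(t)-\epsilon n_1(t)\|_{Y_k}\le C(R,\lambda)\,\epsilon^2t^{-1/2}e^{-\lambda t}\|f_0\|_{Z_{k+1}} .$$

So the density converges at order $\epsilon^2$ at all positive times exactly when the initial current is divergence free.

**Theorem 3 (sharpness).**

**(i)** The solutions in Theorem 1 satisfy
$$\int_0^\infty\|F^\epsilon-\rho M\|_{V(L^2)}\,dt\ge c\,\epsilon\|n_0\|_{\dot H^{-1}}.$$
Hence, for every datum with $n_0\ne0$, the factor $\epsilon$ in (b), (c), (d) cannot be replaced by $o(\epsilon)$.

**(ii)** Suppose that, for some $\lambda,R,\epsilon_0,C>0$, all data as in Theorem 1 satisfy
$$\|F^\epsilon(t)-\rho(t)M\|_Z\le C\epsilon e^{-\lambda t}\|f_0\|_Z\qquad(t\ge1,\ \epsilon\le\epsilon_0).$$
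Then $\lambda\le\lambda_*$. If $\Omega=\mathbb R^d$ and $b=1$, then $\lambda<1$.

### 1.4 What is new

Take $\Omega=\mathbb R^3$, $b=1$, $p=q=2$ and $k=3$. Since $L^1\cap L^2\subset\dot H^{-1}(\mathbb R^3)$, Theorem 1(d) contains the main theorem of [16]. It improves that theorem as follows.

* Smallness is removed, as are the hypotheses on the $v$-gradient and on the weight $|v|$.
* One $x$-derivative is lost instead of two.
* The time exponent $1/2$ becomes any $\lambda<1$, which is exactly the possible range.
* The initial layer is identified.

On $\mathbb T^d$, take $k=0$ and $q=p>d$. Then (c) gives the optimal rate $\epsilon$ in the norm of [4], on the whole half-line and with no regularity assumption on the data. Theorem 2 gives the $\epsilon^2$ rate of [7] in strong norms, for all times and for ill-prepared data.

The threshold $\epsilon_0$ depends on $R$. We do not treat the finite-mass problem on $\mathbb R^d$, which [4, 7] also consider, nor the borderline class $k=0$, $p=d=2$ of [13].

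**Method.** An explicit formula for $S_\epsilon$ shows that (4) behaves like a semilinear heat equation, uniformly in $\epsilon$. Consequently the time-$T$ maps of (1) and (2) differ by $O(\epsilon)\|f_0\|_Z$ in $Z$, with no loss of derivatives or moments. The second map contracts near equilibrium, so this estimate can be iterated.

Several ingredients are borrowed. The kernel of $S_\epsilon$ goes back to Chandrasekhar [6] and was used for (1) at fixed $\epsilon$ by Bouchut [5]. Inheriting global existence from a limit equation appears in [11] for the Boltzmann equation; see [17] for a large-data relaxation limit of the Euler–Poisson system. Iterating finite-time errors by stability is familiar from numerical analysis [14]. The free-energy method for (2) is classical [3]. Section 6 uses the variable $x+\epsilon v$, as in [4, 8].

## 2. Preliminaries

Bernstein's inequality at low frequencies and Mikhlin's theorem at high frequencies give the first of the bounds
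$$\|\mathcal Eu\|_{X_{j+1}}\le C\|u\|_{Y_j},\qquad\|\mathcal Eu\|_\infty\le C(\|u\|_{\mathcal H}+\|u\|_\infty). \tag{6}$$
The second follows from the first with $j=0$ and an exponent larger than $d$.

Since $(k+1)p>d$ and $p\ge2$, the Leibniz rule and the Sobolev embeddings give
$$\|\phi\|_\infty\le C\|\phi\|_{X_{k+1}},\qquad\|\phi u\|_X\le C\|\phi\|_{X_{k+1}}\|u\|_X. \tag{7}$$
Hence $G:Z\to V(X)^d$ is the sum of a bounded linear map and a bounded quadratic map. We also use Moser's inequality
$$\|\phi u\|_{X_j}\le C(\|\phi\|_\infty\|u\|_{X_j}+\|u\|_\infty\|\phi\|_{X_j}). \tag{8}$$

For $\gamma\in\{0,\frac12\}$ and $N,t>0$, splitting the integral at $t/2$ gives
$$\int_0^t(t-s)^{-1/2}e^{-N(t-s)}s^{-\gamma}ds\le CN^{-1/2}t^{-\gamma}. \tag{9}$$
Using the weight $t^\gamma e^{-Nt}$ with $N$ large, we obtain **Gronwall's lemma** in the following form. If $y\geq0$, $t^\gamma y$ is bounded on $(0,T]$, and
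$$y(t)\le\alpha t^{-\gamma}+\beta\int_0^t(t-s)^{-1/2}y(s)\,ds,$$
then $y(t)\le C(\beta,T)\,\alpha t^{-\gamma}$.

## 3. The free flow

For $t>0$ and $0<\epsilon\le1$ put
$$\tau=\frac t{\epsilon^2},\quad a=e^{-\tau},\quad\sigma=\sqrt{1-a^2},\quad\kappa=\frac{1-a}{1+a}=\tanh\frac\tau2,\quad\theta=t-2\epsilon^2\kappa .$$
The kernel of $e^{\tau L}$ is
$$P_\tau(v,w)=\sigma^{-d}M(z),\qquad z=\frac{v-aw}\sigma .$$
We have
$$S_\epsilon(t)f(v)=\int P_\tau(v,w)\,U_{v,w}f(w)\,dw,\qquad U_{v,w}=e^{\theta\Delta}e^{-\epsilon\kappa(v+w)\cdot\nabla_x}. \tag{10}$$
To check this, scale to $\epsilon=1$ and take the Fourier transform in $x$. The function $P_\tau\exp(-i\kappa\,\xi\cdot(v+w)-\theta|\xi|^2)$ is annihilated by $\partial_\tau+iv\cdot\xi-L$, because
$$\theta'=\kappa^2,\qquad\kappa'=\frac{2a\kappa}{\sigma^2}=1+\kappa-\frac{2\kappa}{\sigma^2}.$$
It tends to $\delta_w$ as $\tau\to0$.

Since $\kappa$ is concave in $\tau$ and $\theta=\epsilon^2\int_0^\tau\kappa^2$, we get the first of the inequalities
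$$\theta\ge\frac{t\kappa^2}3,\qquad\frac a{\epsilon\sigma}=\frac1{\epsilon\sqrt{2e^\tau\sinh\tau}}\le t^{-1/2}e^{-\tau/2}. \tag{11}$$

**Lemma 4.** Uniformly in $\tau>0$:

1. The kernel $(1+|z|)P_\tau$ defines a bounded operator on $V$.
2. The kernel $\kappa(|v|+|w|)P_\tau$ defines a bounded operator $V^+\to V$.
3. The operator with kernel $|P_\tau(v,w)-M(v)|$ has norm at most $Ca$ on $V$.

*Proof.* Given part 1, it suffices to prove part 3 for small $a$.

*Polynomial weights.* Integrate the kernel against $(1+|v|)^m dv$. Parts 1 and 2 follow from $v=aw+\sigma z$ and $P_\tau\,dv=M(z)\,dz$. For part 3, if $a|w|\le1$, the mean value theorem gives
$$|P_\tau-M|\le Ca(1+|w|)e^{-|v|^2/4}.$$
If $a|w|>1$, the integral is at most $C(a|w|)^m\le Ca|w|^m$.

*Gaussian weights.* Write $f=hM$ with $h\in L^q(Mdv)$, and test against $\phi\in L^{q'}(Mdv)$. Put $z'=(w-av)/\sigma$. Under the probability measure $P_\tau(v,w)M(w)\,dv\,dw$, each of $v,w,z,z'$ is a standard Gaussian. Moreover $z$ is independent of $w$, and $z'$ is independent of $v$. By Hölder's inequality,
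$$\mathbb E\big[(1+|z|+|z'|)\,|h(w)\phi(v)|\big]\le C\|h\|_{L^q(M)}\|\phi\|_{L^{q'}(M)} .$$
This proves part 1. It also proves part 2, since $\sigma v=z+az'$, $\sigma w=az+z'$ and $\kappa\le\sigma$.

For small $a$,
$$\Big|\frac{P_\tau}{M(v)}-1\Big|=\Big|\sigma^{-d}e^{\frac{2av\cdot w-a^2(|v|^2+|w|^2)}{2\sigma^2}}-1\Big|\le Ca(1+|v|^2+|w|^2)e^{Ca(|v|^2+|w|^2)} .$$
This is $O(a)$ in $L^{\max(q,q')}(M\otimes M)$, and Hölder's inequality gives part 3. ∎

Since $e^{\tau L}(f-\langle f\rangle M)=\int(P_\tau-M)f\,dw$, part 3 gives the bound on $\ell^\epsilon$ in Theorem 1(d).

**Proposition 5.** For $0<t\le T$ and $0<\epsilon\le1$, with $C=C(T)$:
$$\|S_\epsilon(t)f\|_Z\le C\|f\|_Z,\qquad\|K_\epsilon(t)G\|_Z\le Ct^{-1/2}\|G\|_{V(X)}, \tag{12}$$
$$\|(S_\epsilon-S_0)(t)f\|_Z\le C\epsilon t^{-1/2}\|f\|_{V(X)}, \tag{13}$$
$$\|(S_\epsilon-S_0)f\|_{L^2(0,T;V(H^k))}\le C\epsilon\|f\|_{V(H^k)}, \tag{14}$$
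$$\|(S_\epsilon-S_0)(t)f-e^{\tau L}(f-\langle f\rangle M)\|_Z\le C\epsilon\|f\|_{V^+(X_{k+1})}, \tag{15}$$
$$\|(K_\epsilon-K_0)(t)(hM)\|_Z\le Ct^{-1/2}\big[(\epsilon+e^{-\tau/2})\|h\|_X+\epsilon\|\nabla\cdot h\|_X\big]. \tag{16}$$
Here $G(x,v)$ and $h(x)$ are vector fields. The bounds (12) also hold for $\epsilon=0$.

*Proof.* For $\epsilon=0$, the bounds (12) are standard heat estimates. Let $\epsilon>0$.

*The $V(X)$ part of the norms.* Each $U_{v,w}$ is a contraction on $X$, so $S_\epsilon$ is bounded on $V(X)$ by Lemma 4. Integration by parts in $w$ gives
$$K_\epsilon G=\kappa\,\nabla_x\cdot S_\epsilon G-\frac a{\epsilon\sigma}\int P_\tau\,z\cdot U_{v,w}G(w)\,dw. \tag{17}$$
By (11) and Lemma 4, the first term has operator norm at most $C\kappa\theta^{-1/2}\le Ct^{-1/2}$. The second has norm at most $Ct^{-1/2}e^{-\tau/2}$. This gives (12).

Next, write
$$(S_\epsilon-S_0)f=\int(P_\tau-M(v))U_{v,w}f(w)\,dw+M(v)\int(U_{v,w}-e^{t\Delta})f(w)\,dw=:I_1+I_2 .$$
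We use the elementary bounds
$$\|u(\cdot-y)-u\|_X\le C|y|\|\nabla u\|_X,\qquad\|(e^{s\Delta}-1)u\|_X\le C\sqrt s\|\nabla u\|_X .$$
With Lemma 4 and $0\le t-\theta\le2\epsilon^2$, they give
$$\|I_1\|_{V(X)}\le Ca\|f\|_{V(X)},\qquad\|I_2\|_{V(X)}\le C\epsilon\int(1+|w|)\|\nabla e^{\theta\Delta}f(w)\|_X\,dw. \tag{18}$$
For $\tau\ge1$ we have $\theta\ge ct$, and (13) follows. For $\tau\le1$, (13) follows from boundedness.

The bounds (18) also hold with $H^k$ in place of $X$. Now
$$\int_0^\infty a^2dt=\frac{\epsilon^2}2,\qquad\int_0^\infty\|\nabla e^{ct\Delta}u\|_{H^k}^2dt\le C\|u\|_{H^k}^2 .$$
Minkowski's inequality gives (14), since the interval $t\le\epsilon^2$ contributes $O(\epsilon)$.

For (15), the term $I_2$ is controlled by (18). What remains is $\int(P_\tau-M)(U_{v,w}-1)f\,dw$. Its $X$ norm is at most
$$C\int\Big[\sqrt t\,|P_\tau-M|+\epsilon\kappa(|v|+|w|)(P_\tau+M)\Big]\|\nabla_xf(w)\|_X\,dw .$$
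Apply Lemma 4 and $a\sqrt t\le\epsilon$.

For (16), use (17) and the identity
$$\kappa\nabla_x\cdot S_\epsilon(hM)-K_0(hM)=\kappa(S_\epsilon-S_0)(M\nabla\cdot h)-(1-\kappa)K_0(hM).$$
Then apply (13) and $1-\kappa\le2a$.

*The $\dot H^{-1}$ part of the norms.* We have $\kappa(v+w)=(1-a)w+\kappa\sigma z$. Integrating (10) in $v$ therefore gives
$$\widehat{\langle S_\epsilon f\rangle}(\xi)=\int e^{-\vartheta|\xi|^2-i\epsilon(1-a)w\cdot\xi}\hat f(\xi,w)\,dw,\qquad\vartheta=\theta+\tfrac12\epsilon^2\kappa^2\sigma^2\in[\theta,t].$$
The multiplier differs from $e^{-t|\xi|^2}$ by at most $C\epsilon(1+|w|)|\xi|$. Hence
$$\|\langle(S_\epsilon-S_0)f\rangle\|_{\dot H^{-1}}\le C\epsilon\|f\|_{V(L^2)}.$$
This completes (13), (15) and the first half of (12).

The same formula gives $\langle K_\epsilon G\rangle=(1-a)\nabla\cdot\langle S_\epsilon G\rangle$, which completes (12). In particular,
$$\langle(K_\epsilon-K_0)(hM)\rangle=\nabla\cdot\big\langle(S_\epsilon-S_0)(hM)-aS_\epsilon(hM)\big\rangle .$$
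Its $\dot H^{-1}$ norm is at most $C(\epsilon t^{-1/2}+a)\|h\|_X$, which completes (16). ∎

**Local existence.** By these formulas and density, $S_\epsilon(t)$ is strongly continuous for $t\ge0$, and $K_\epsilon(t)$ for $t>0$. Thus (12) and the contraction principle apply to (4). If $\|f_0\|_Z\le R$ and $0\le\epsilon\le1$, there is a unique solution on $[0,2t_0]$, bounded in $Z$ by $C_0R$. Here $t_0=t_0(R)>0$ and $C_0\ge1$ do not depend on $\epsilon$. The solution continues as long as its $Z$ norm stays bounded.

## 4. The limit equation

Throughout this section, $E=E_*+\mathcal En$.

**Lemma 6.** If $n$ solves (2) and $\|n\|_Y\le R$ on $[0,T]$, then
$$\|n(t)\|_Y+t^{1/2}\|n(t)\|_{X_{k+1}}+t^{1/2}\|\nabla\cdot g(n(t))\|_X\le C(R,T)\|n_0\|_Y .$$

*Proof.* Gronwall's lemma bounds the first term. Now regard $E$ and $\mathcal En$ as given. Then $n$ is a fixed point of the affine map
$$u\mapsto e^{t\Delta}n_0-\int_0^te^{(t-s)\Delta}\nabla\cdot(Eu+\rho_*\mathcal En)\,ds .$$
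Since $\nabla\cdot E=\rho_*-b+n$, the bounds (6) and (7) give
$$\|Eu\|_X\le C\|u\|_X,\qquad\|\nabla\cdot(Eu)\|_X\le C\|u\|_{X_{k+1}},\qquad\|\nabla\cdot(\rho_*\mathcal En)\|_X\le C\|n_0\|_Y .$$
By (9), for large $N$ the map is a contraction in each of the norms
$$\sup_te^{-Nt}\|u\|_X\qquad\text{and}\qquad\sup_te^{-Nt}\big(\|u\|_X+t^{1/2}\|u\|_{X_{k+1}}\big).$$
The two fixed points coincide, which gives the remaining bounds. ∎

**Lemma 7.** Let $u\in C([0,T^*);Y)$ solve $\partial_tu=\Delta u-\nabla\cdot h$ in Duhamel form. Suppose $\|h(t)\|_X\le B\|u(t)\|_Y$ and $\|u(t)\|_{\mathcal H}\le Ne^{-\mu t}$, with $\mu\geq0$. Then
$$\|u(t)\|_Y\le C(B,\mu)\,(N+\|u(0)\|_Y)\,e^{-\mu t}.$$

*Proof.* The operator $e^{\eta\Delta}$ maps $\mathcal H$ to $Y$. So for $0<\eta\le1$ and $t\ge\eta$,
$$\|u(t)\|_Y\le C_\eta\|u(t-\eta)\|_{\mathcal H}+CB\sqrt\eta\sup_{[t-\eta,t]}\|u\|_Y .$$
Choose $\eta$ with $CB\sqrt\eta\,e^{\mu\eta}\le\frac12$, and use Gronwall's lemma on $[0,\eta]$. Then multiply by $e^{\mu t}$, take the supremum over $[0,T']$ with $T'<T^*$, and absorb the last term. ∎

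The linearization of (2) at $\rho_*$ is
$$Au=\Delta u-\nabla\cdot(E_*u+\rho_*\mathcal Eu)=\nabla\cdot\Big(\rho_*\Big(\nabla\frac u{\rho_*}-\mathcal Eu\Big)\Big).$$
Integration by parts shows that $-A$ is the self-adjoint operator on $\mathcal H$ associated with the closed form $\mathcal D$. The bottom of its spectrum is $\lambda_*$.

**Lemma 8.** Let $0<\mu<\lambda_*$. Then
$$\|e^{tA}u\|_Y\le Ce^{-\mu t}\|u\|_Y,\qquad\|e^{tA}\nabla\cdot h\|_Y\le Ct^{-1/2}e^{-\mu t}\|h\|_X. \tag{19}$$
Moreover, for data in a small ball of $Y$, with no sign condition, the solutions of (2) are global and satisfy
$$\|n(t)-\tilde n(t)\|_Y\le Ce^{-\mu t}\|n_0-\tilde n_0\|_Y. \tag{20}$$

*Proof.* Write $\partial_tu=Au$ in Duhamel form with respect to $e^{t\Delta}$. This equation is uniquely solvable both in $\mathcal H$ and in $Y$, so $e^{tA}$ acts on $Y$. Lemma 7 gives $\|e^{tA}\|_{Y\to Y}\le Ce^{-\lambda_*t}$.

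For $t\le1$, the second bound in (19) follows from Gronwall's lemma with $\gamma=\frac12$, first for smooth $h$ and then by density. For $t\ge1$ it follows from the semigroup property.

Finally, (2) is equivalent to
$$n(t)=e^{tA}n_0-\int_0^te^{(t-s)A}\nabla\cdot(n\,\mathcal En)\,ds .$$
By (6), (7) and (19), the integral defines a bounded quadratic map for the norm $\sup_te^{\mu t}\|n(t)\|_Y$. The contraction principle gives (20). ∎

**Proposition 9.** Let $0<\mu<\lambda_*$, $\|n_0\|_Y\le R$ and $\rho_*+n_0\ge0$. Then the solution of (2) is global, and
$$\|n(t)\|_Y+t^{1/2}\|n(t)\|_{X_{k+1}}\le C(R,\mu)\,e^{-\mu t}\|n_0\|_Y .$$

*Proof.* Let $[0,T^*)$ be the maximal interval of existence. By local existence, $T^*>2t_0$ and $\|n\|_Y\le C(R)$ on $[0,2t_0]$, with $t_0$ depending only on $R$.

The field $E$ is bounded on compact subintervals of $[0,T^*)$. By Lemma 6 and $L^2$ regularity for the heat equation, $n$ is bounded and belongs to $H^1_tL^2_x\cap L^2_tH^2_x$ on compact subintervals of $(0,T^*)$. We have
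$$\partial_t\rho=\nabla\cdot J,\qquad J=\nabla\rho-\rho E=\nabla n-g(n)\in L^2 .$$

*Step 1: $\rho\ge0$, and $\rho\le C(R)$ for $t\ge t_0$.* Let
$$N=\max\big(\|\rho(t_0)\|_\infty,\ \|b\|_\infty,\ 2\|\rho_*\|_\infty\big).$$
By Lemma 6, $N\le C(R)$. Let $\varphi$ be either $\rho_-$ or $(\rho-N)_+$. It belongs to $H^1$ and vanishes outside a set of finite measure. Testing the equation gives
$$\frac12\frac d{dt}\|\varphi\|_2^2\le-\|\nabla\varphi\|_2^2+\int\varphi\,E\cdot\nabla\varphi\le\frac14\|E\|_\infty^2\|\varphi\|_2^2 .$$
In the second case we have dropped the term $N\int E\cdot\nabla\varphi=-N\int(\rho-b)\varphi\le0$. Since $\rho_-(0)=0$ and $(\rho(t_0)-N)_+=0$, the claim follows.

*Step 2: a lower bound.* Let $t\ge t_0$, and suppose $\|E\|_\infty+\|n\|_2\le B$ on $[t-t_0,t]$. On the torus, extend all functions periodically.

There is $r=r(B)$ such that every ball of radius $r$ contains a point where $\rho(t-t_0/2)\ge\frac12\inf\rho_*$. This follows from Chebyshev's inequality on $\mathbb R^d$, and from $\int n=0$ on the torus.

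The parabolic Harnack inequality [2] applies to nonnegative weak solutions of $\partial_t\rho=\nabla\cdot(\nabla\rho-E\rho)$ with $|E|\le B$. It states that
$$\sup_{|y-x|<r}\rho(t-t_0/2,y)\le C(B,r,t_0)\,\rho(t,x).$$
Hence $\rho(t)\ge c(B,t_0)>0$. In particular, $\rho$ is bounded below on compact subintervals of $[t_0,T^*)$.

*Step 3: the free energy.* Put
$$\mathcal F=\int\Big(\rho\log\frac\rho{\rho_*}-\rho+\rho_*+\frac12|\mathcal En|^2\Big)dx .$$
For $t\ge t_0$, Step 1 gives $c(R)\|n\|_{\mathcal H}^2\le\mathcal F\le\|n\|_{\mathcal H}^2$. By Step 2, $\psi=\log(\rho/\rho_*)$ belongs to $H^1$ and the chain rule applies. Since $J=\rho(\nabla\psi-\mathcal En)$,
$$\mathcal F'=-\int\rho\,|\nabla\psi-\mathcal En|^2 .$$
So $\|n\|_{\mathcal H}\le C(R)$. By (6), Step 1 and the local bound, $\|E\|_\infty\le C(R)$ on all of $[0,T^*)$. Step 2 now gives $\rho\ge c(R)>0$ on $[t_0,T^*)$.

The inequality $(s-1)\log s\ge s\log s-s+1$ gives
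$$\int|\nabla\psi-\mathcal En|^2=\|\nabla\psi\|_2^2+\|\mathcal En\|_2^2+2\int n\psi\ge2\mathcal F .$$
Therefore $\|n(t)\|_{\mathcal H}\le C(R)e^{-c(R)t}$.

*Step 4: conclusion.* By (8) and the uniform bounds on $n$ and $\mathcal En$ in $L^\infty$, we have $\|g(n)\|_X\le C(R)\|n\|_Y$ for $t\ge t_0$. Lemma 7 gives $\|n(t)\|_Y\le C(R)e^{-c(R)t}$, and so $T^*=\infty$.

At a time depending only on $R$ and $\mu$, the solution therefore lies in the small ball of Lemma 8. Use Lemma 6 before that time and (20) after it. This gives $\|n(t)\|_Y\le Ce^{-\mu t}\|n_0\|_Y$. For the $X_{k+1}$ bound, use this estimate with a slightly larger $\mu$, and apply Lemma 6 on $[0,1]$ and on $[t-1,t]$. ∎

## 5. Proof of Theorem 1

**Proposition 10.** Given $R,T>0$, there are $\epsilon_1,C>0$ with the following property. Suppose $\|f_0\|_Z\le R$, and suppose the solution of (2) exists on $[0,T]$ with $\|nM\|_Z\le R$. Then, for $\epsilon\le\epsilon_1$, the solution $f^\epsilon$ exists on $[0,T]$ and
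$$\|f^\epsilon(t)-n(t)M-(S_\epsilon-S_0)(t)f_0\|_Z\le C\epsilon\|f_0\|_Z. \tag{21}$$

*Proof.* Let $r(t)$ be the function inside the norm. By (4),
$$r(t)=-\int_0^tK_\epsilon(t-s)\big[G(f^\epsilon)-G(nM)\big]ds-\int_0^t(K_\epsilon-K_0)(t-s)\big[g(n)M\big]ds .$$
By (16) and Lemma 6, the second integral has norm at most
$$C\|f_0\|_Z\int_0^t(t-s)^{-1/2}\Big(\epsilon+e^{-(t-s)/(2\epsilon^2)}+\epsilon s^{-1/2}\Big)ds\le C\epsilon\|f_0\|_Z .$$
As long as $\|f^\epsilon\|_Z\le C_0R+1$, the bounds (12) and (13) give
$$\|r(t)\|_Z\le C\epsilon\|f_0\|_Z+C\int_0^t(t-s)^{-1/2}\big(\|r(s)\|_Z+\epsilon s^{-1/2}\|f_0\|_Z\big)ds .$$
Gronwall's lemma yields (21) on that interval.

For $t\le t_0$, we have $\|f^\epsilon\|_Z\le C_0R$ by local existence. For $t\ge t_0$, (21) and (13) give
$$\|f^\epsilon\|_Z\le R+C\epsilon(1+t_0^{-1/2})R\le R+\tfrac12$$
when $\epsilon$ is small. So the value $C_0R+1$ is never reached, and the solution exists up to $T$. ∎

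Now fix $\lambda<\nu<\mu<\lambda_*$.

*Choice of constants.* Let $\Psi_\epsilon$ denote the time-$T$ map of (4). By (20), there is $\delta>0$ such that, for all sufficiently large $T$,
$$\|\Psi_0f-\Psi_0\tilde f\|_Z\le\tfrac12e^{-\nu T}\|f-\tilde f\|_Z\qquad\text{if }\|f\|_Z,\|\tilde f\|_Z\le\delta. \tag{22}$$
By Proposition 9, we may fix such a $T\ge1$ so that also $\|n(t)M\|_Z\le\delta/2$ for $t\ge T$, for all data in the theorem.

By Lemma 8, Proposition 10 and (13), for small $\epsilon$,
$$\|\Psi_\epsilon f-\Psi_0f\|_Z\le C_1\epsilon\|f\|_Z\qquad\text{if }\|f\|_Z\le\delta. \tag{23}$$
Take $\epsilon_0$ with $C_1\epsilon_0\le\frac12e^{-\nu T}$. Since $\Psi_00=0$, we get
$$\|\Psi_\epsilon f\|_Z\le e^{-\nu T}\|f\|_Z\qquad\text{if }\|f\|_Z\le\delta. \tag{24}$$

*The interval $[0,2T]$.* By Proposition 9, we can apply Proposition 10 to $f_0$ on $[0,2T]$. Combining (21) with Lemma 6 and (12)–(15) proves (a)–(d) on this interval.

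Put $D(t)=\|f^\epsilon(t)-n(t)M\|_Z$. After decreasing $\epsilon_0$, we have
$$D(t)\le C\epsilon\|f_0\|_Z\quad\text{and}\quad\|f^\epsilon(t)\|_Z\le\delta\qquad\text{for }T\le t\le2T .$$

*Later times.* Iterating (24) shows that $f^\epsilon$ is global. It also shows that, for $t\ge T$, the solution stays in the $\delta$-ball and satisfies $\|f^\epsilon(t)\|_Z\le Ce^{-\nu t}\|f_0\|_Z$. This proves (a).

For $t\ge T$, (22) and (23) give
$$D(t+T)\le\tfrac12e^{-\nu T}D(t)+C_1\epsilon\|f^\epsilon(t)\|_Z .$$
Hence
$$e^{\nu(t+T)}D(t+T)\le\tfrac12e^{\nu t}D(t)+C\epsilon\|f_0\|_Z .$$
By induction, $D(t)\le C\epsilon e^{-\nu t}\|f_0\|_Z$ for all $t\ge T$. Since $\nu>\lambda$, this completes (b) and (c). It also completes (d), because $e^{-t/\epsilon^2}\le\epsilon e^{-\lambda t}$ for $t\ge1$ and small $\epsilon$. ∎

## 6. Proof of Theorem 2

Assume $f_0\ne0$, fix $\mu\in(\lambda,\lambda_*)$, and put
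$$\omega(t)=\epsilon^2t^{-1/2}e^{-\lambda t}\|f_0\|_{Z_{k+1}}.$$
By uniqueness, the solutions do not depend on the spaces in which they are constructed. Define
$$\mathcal Rf=\int f(x-\epsilon v,v)\,dv,\qquad\Lambda f=\mathcal Rf-\langle f\rangle=-\epsilon\nabla\cdot\int_0^1\!\!\int vf(x-s\epsilon v,v)\,dv\,ds .$$

*An exact equation.* In (10) we have
$$v+\kappa(v+w)=w+(1+\kappa)\sigma z,\qquad\theta+\tfrac12\epsilon^2(1+\kappa)^2\sigma^2=t.$$
Hence $\mathcal RS_\epsilon(t)=e^{t\Delta}\mathcal R$. Integration by parts then gives $\mathcal RK_\epsilon(t)=e^{t\Delta}\nabla\cdot\mathcal R$. Applying $\mathcal R$ to (4), we obtain, in Duhamel form,
$$(\partial_t-\Delta)\mathcal Rf^\epsilon=-\nabla\cdot\big(g(n^\epsilon)+\Lambda G(f^\epsilon)\big).$$

Let $u=\mathcal Rf^\epsilon-n-\epsilon n_1$, which belongs to $C([0,\infty);Y)$. The derivative of $g$ is $g'(n)u=Eu+\rho\,\mathcal Eu$. Since $g$ is quadratic,
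$$\partial_tu=Au-\nabla\cdot(u\,\mathcal En+n\,\mathcal Eu+h),\qquad u(0)=\nabla\cdot h_0, \tag{25}$$
where
$$h=\Lambda G(f^\epsilon)-g'(n)\Lambda f^\epsilon+(n^\epsilon-n)\,\mathcal E(n^\epsilon-n),$$
$$h_0=-\epsilon\int_0^1\!\!\int v\,\big[f_0(x-s\epsilon v,v)-f_0(x,v)\big]\,dv\,ds .$$

*The sources.* We have $\|h_0\|_X\le C\epsilon^2\|f_0\|_{Z_{k+1}}$. The formula for $\Lambda$ and the identity $\Lambda(\phi M)=(e^{\epsilon^2\Delta/2}-1)\phi$ give
$$\|\Lambda f\|_Y\le C\epsilon\|f\|_{V(X_{k+1})},\qquad\|\Lambda(\phi M)\|_Y\le C\epsilon^2\|\phi\|_{X_{k+2}}. \tag{26}$$
Theorem 1(a),(b), applied with $k+1$ in place of $k$, gives
$$\|f^\epsilon-nM\|_{V(X_{k+1})}+\|G(f^\epsilon)-g(n)M\|_{V(X_{k+1})}\le C\omega/\epsilon .$$
Proposition 9 with $k+1$ in place of $k$, together with (6)–(8), gives
$$\|n\|_{X_{k+2}}+\|g(n)\|_{X_{k+2}}\le C\omega/\epsilon^2 .$$
By (26), it follows that $\|\Lambda f^\epsilon\|_Y+\|\Lambda G(f^\epsilon)\|_X\le C\omega$.

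For the quadratic term, Theorem 1(b) gives $\|n^\epsilon-n\|_Y\le C\omega/\epsilon$. Theorem 1(d) with $m=1$ gives $\|n^\epsilon-n\|_Y\le C\epsilon$, since $\langle\ell^\epsilon\rangle=0$. Multiplying these two bounds, we conclude that $\|h\|_X\le C\omega$.

*Conclusion.* By (25), (19), (9) and Proposition 9,
$$\|u(t)\|_Y\le C\omega(t)+C\int_0^t(t-s)^{-1/2}e^{-\mu(t-s)}e^{-\mu s}\|u(s)\|_Y\,ds .$$
Let $y(t)=\sup_{0<s\le t}\|u(s)\|_Y/\omega(s)$, which is finite. Split the integral at a time $T$ and use (9) with $N=\mu-\lambda$. This gives
$$y(t)\le C+Cy(T)+Ce^{-\mu T}y(t),$$
with $C$ independent of $T$ and $\epsilon$. Fix $T$ with $Ce^{-\mu T}\le\frac12$. Gronwall's lemma bounds $y(T)$, so $y$ is bounded uniformly in $t$ and $\epsilon$.

Finally, $n^\epsilon-n-\epsilon n_1=u-\Lambda f^\epsilon$, and both terms are $O(\omega)$ in $Y$. ∎

## 7. Proof of Theorem 3

**(i)** Since $\langle vM\rangle=0$, the continuity equation reads
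$$\epsilon\,\partial_tn^\epsilon=-\nabla\cdot\langle v(F^\epsilon-\rho M)\rangle.$$
Integrate over $[t,\infty)$ and use Theorem 1(a). This gives
$$\epsilon\|n^\epsilon(t)\|_{\dot H^{-1}}\le C\int_t^\infty\|F^\epsilon-\rho M\|_{V(L^2)}\,ds. \tag{27}$$
Taking $t=0$ proves the lower bound. The layer $\ell^\epsilon$ contributes only $O(\epsilon^2)$ to the integral. So any of (b), (c), (d) with $o(\epsilon)$ in place of $\epsilon$ would contradict (27) when $n_0\ne0$.

**(ii)** Let $u\in Y_{k+1}$ and $f_0=\delta uM$. Since $u$ is bounded, these data are admissible for small $\delta$. By Theorem 1(a) and Proposition 9, the quadratic terms in (4) are $O(\delta^2)$. Hence Gronwall's lemma gives, as $\delta\to0$ and locally uniformly in time,
$$n/\delta\to e^{tA}u,\qquad f^\epsilon/\delta\to\tilde f.$$
Here $\tilde f$ solves the linearized kinetic equation with datum $uM$.

Insert the assumed estimate in (27). Let $\epsilon\to0$, then divide by $\delta$ and let $\delta\to0$. We obtain $\|e^{tA}u\|_{\dot H^{-1}}\le C_ue^{-\lambda t}$ for $t\ge1$. Therefore
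$$(e^{tA}u,u)_{\mathcal H}\le\|e^{tA}u\|_{\dot H^{-1}}\big(\|\nabla(u/\rho_*)\|_2+\|\mathcal Eu\|_2\big)\le C_u'e^{-\lambda t}.$$
So the spectral measure of $u$ for $-A$ is supported in $[\lambda,\infty)$. Since $Y_{k+1}$ is dense in $\mathcal H$, we get $\lambda\le\lambda_*$.

Now let $\Omega=\mathbb R^d$ and $b=1$, so that $A=\Delta-1$. Suppose the estimate holds with $\lambda=1$. For $0<\eta\le1$, choose $u$ with $\|\mathcal Eu\|_2=1$ and Fourier support in $\{|\xi|\le\eta\}$. Then $\|u\|_Y\le C$ uniformly in $\eta$. The field $\tilde E=\mathcal E\langle\tilde f\rangle$ therefore satisfies
$$\|\tilde E(t)-e^{-t}e^{t\Delta}\mathcal Eu\|_2\le C\epsilon e^{-t}\qquad(t\ge1). \tag{28}$$

The datum $uM$ belongs to all our velocity spaces, so $\tilde f$ has velocity moments of every order. The mass and momentum equations for $\tilde f$ give
$$\epsilon^2\tilde E''+\tilde E'+\tilde E=\mathcal E\,\nabla^2:\langle v\otimes v\,\tilde f\rangle,\qquad\tilde E(0)=\mathcal Eu,\quad\tilde E'(0)=0 .$$
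The linear flow preserves Fourier supports. So the right side is $O(\eta)$ in $L^2$ on bounded time intervals.

Let $y$ solve $\epsilon^2y''+y'+y=0$ with $y(0)=1$ and $y'(0)=0$. For fixed $\epsilon$ and $t$, we have $\tilde E(t)=y(t)\mathcal Eu+O(\eta)$. Letting $\eta\to0$ in (28) gives
$$|e^ty(t)-1|\le C\epsilon\qquad(t\ge1).$$
For $\epsilon<\frac12$, both roots of $\epsilon^2\zeta^2+\zeta+1=0$ are real and smaller than $-1$. Thus $e^ty(t)\to0$ as $t\to\infty$, and so $1\le C\epsilon$ for all small $\epsilon$. This is a contradiction. ∎
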